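\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.} }{\hfill\rule{2mm}{2mm}\par\medskip}
\newcommand{\Case}[1]{\par\medskip\noindent{\bf Case #1}\ }

\title{{\large\bf List colouring of planar graphs with union separation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $t_k$ be the least integer $t$ such that a planar graph is $L$-colourable whenever all lists have at least $k$ colours and $|L(u)\cup L(v)|\ge t$ for every edge $uv$. Kumbhat, Moss and Stolee [Discrete Mathematics, 341:600--605, 2018] asked for the values of $t_3$ and $t_4$, and showed that $6\le t_3\le 11$ and $6\le t_4\le 9$. We prove that $7\le t_3\le 8$ and $t_4\le 7$, which leaves two possible values for each number. Both upper bounds follow from one strengthening of Thomassen's $5$-choosability theorem.

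\medskip
\noindent{\bf Keywords:} planar graph; union separation; choosability.
\end{abstract}

\section{Introduction}

Suppose each vertex $v$ of a graph $G$ is given a finite set $L(v)$ of colours, called its {\em list}. Then $L$ is a {\em list assignment} of $G$, and $G$ is {\em $L$-colourable} if it has a proper colouring in which every vertex takes a colour from its list.

Thomassen \cite{Tho} proved that lists of size $5$ suffice for every planar graph, and Voigt \cite{Voi} showed that lists of size $4$ do not. Shorter lists may suffice if the lists of adjacent vertices are sufficiently different. Kratochv\'{\i}l, Tuza and Voigt \cite{KTV} expressed this by an upper bound on the intersection of adjacent lists. Kumbhat, Moss and Stolee \cite{KMS} proposed a lower bound on their union.

\begin{definition}
Let $t>k$ be positive integers. A {\em $(k,t)$-list assignment} of $G$ is a list assignment $L$ with $|L(v)|\ge k$ for each vertex $v$ and $|L(u)\cup L(v)|\ge t$ for each edge $uv$. If $G$ is $L$-colourable for every such $L$, then $G$ is {\em $(k,t)$-choosable}.
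\end{definition}

The union condition allows a short list to be contained in the lists of all its neighbours, and it is not preserved when colours are deleted. Hence one cannot assume that all lists have the same size. The following is the main question of \cite{KMS}.

\begin{question}[\cite{KMS}]\label{q}
What are the least integers $t_3$ and $t_4$ such that every planar graph is $(3,t_3)$-choosable and $(4,t_4)$-choosable?
\end{question}

It was shown in \cite{KMS} that
$$6\le t_3\le 11 \qquad\text{and}\qquad 6\le t_4\le 9,$$
and that planar graphs with no chorded $4$-cycle are $(4,7)$-choosable. Later work deals with restricted classes of planar graphs (see, for example, \cite{HZ}), and to our knowledge the general bounds have not been improved. Zhu \cite{Zhu} proved that unions of size $6$ suffice when every list has exactly four colours.

Our main result puts no condition on an edge whose ends both have at least five colours, so it contains Thomassen's theorem.

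\begin{theorem}\label{main}
Let $L$ be a list assignment of a planar graph $G$ in which every list has at least three colours. Assume that for every ordered pair $u,w$ of adjacent vertices,
\begin{equation}\label{sep}
|L(w)\setminus L(u)|\ge
\begin{cases}
5, &\text{if } |L(u)|=3,\\
3, &\text{if } |L(u)|=4.
\end{cases}
\end{equation}
Then $G$ is $L$-colourable.
\end{theorem}

\begin{theorem}\label{lower}
There is a planar graph which is not $(3,6)$-choosable.
\end{theorem}

All $(3,8)$-list assignments and all $(4,7)$-list assignments satisfy (\ref{sep}). So we have the following.

\begin{corollary}\label{cor}
Every planar graph is $(3,8)$-choosable and $(4,7)$-choosable. Moreover, $t_3\in\{7,8\}$ and $t_4\in\{6,7\}$.
\end{corollary}

This answers both parts of Question \ref{q} to within one. We do not determine the exact values.

\section{The proof}

We use Thomassen's method \cite{Tho} of reserving two colours for a boundary vertex next to a precoloured one. Some of its neighbours will be coloured from the same two colours, as in a reduction used by Postle and Thomas \cite{PT}. As new edges may violate (\ref{sep}), we do not triangulate the graph.

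\begin{definition}
A {\em framed graph} is a pair $(G,B)$, where $G$ is drawn without crossings in a closed disc, and the drawing meets the bounding circle exactly in the vertices of the {\em frame} $B=(b_0,b_1,\ldots,b_{m+1})$, $m\ge 0$, in this cyclic order. The vertices $b_0$ and $b_{m+1}$ are the {\em roots}, and the vertices not in $B$ are {\em inner}. An {\em $L$-colouring} of $(G,B)$ is a colouring from the lists which is proper on every edge other than $b_0b_{m+1}$.
\end{definition}

The circle may be deformed freely. A path that joins two frame vertices through inner vertices cuts $G$ into two framed graphs. When a frame vertex is deleted, its inner neighbours can be put on the frame in its place, by removing from the disc thin strips along the deleted edges. The edges at $b_1$ are always ordered from the side of $b_0$ to the side of $b_2$.

An inner vertex is {\em light} if its list has at most four colours, and {\em small} if its list has three colours.

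\begin{definition}
An edge $b_iu$, where $1\le i\le m$ and $u$ is inner, is a {\em trap} if $|L(b_i)|=3$ and $|L(u)\setminus L(b_i)|\le 1$.
\end{definition}

\begin{definition}
A list assignment $L$ of a framed graph $(G,B)$ is {\em valid} if the roots have lists of size $1$, all other lists have size at least $3$, condition {\rm(\ref{sep})} holds whenever $u$ and $w$ are both inner, and every trap $b_iu$ satisfies at least one of the following:
\begin{enumerate}
\item[{\rm(A)}] $i=1$, and $u$ is not adjacent to $b_0$.
\item[{\rm(B)}] $i=m$, and $u$ is not a small neighbour of $b_{m+1}$.
\end{enumerate}
\end{definition}

The definition is not symmetric, and twice we shall reverse a frame to make use of (B). In a trap $b_iu$, either $u$ is small and shares at least two colours with $b_i$, or $|L(u)|=4$ and $L(b_i)\subseteq L(u)$.

\begin{observation}\label{obs}
Assume $L$ is valid.
\begin{enumerate}
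\item[{\rm(i)}] A small vertex has no light neighbour, and adjacent light vertices share at most one colour.
\item[{\rm(ii)}] Suppose an inner vertex $w$ is put on the frame and some colours are deleted from its list. If $w$ keeps at least four colours, or keeps at least three and loses at most two, then $w$ is in no trap.
\end{enumerate}
\end{observation}

Part (i) is immediate from (\ref{sep}). In (ii), if $w$ keeps exactly three colours, then it had at most five. By (\ref{sep}), it shares no colour with a small neighbour, and at most two colours with any other light neighbour.

\begin{theorem}\label{tech}
If $L$ is a valid list assignment of a framed graph $(G,B)$, then $(G,B)$ has an $L$-colouring.
\end{theorem}

\begin{proof}
Let $n=|V(G)|$, and assume that the theorem holds for framed graphs with fewer than $n$ vertices. Whenever a coloured vertex is used as a root, its list consists of its colour. We first derive two claims from the induction hypothesis. The first one removes a frame vertex whose colour is to be chosen later.

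\begin{claim}\label{sweep}
Let $(H,(a_0,x,a_1,\ldots,a_k))$, $k\ge1$, be a framed graph with at most $n$ vertices in which all neighbours of $x$ are inner. Let $K$ be a valid list assignment of $(H-x,(a_0,a_1,\ldots,a_k))$ in which every trap satisfies {\rm(B)}. Let $R$ be a set of at most two colours. For each neighbour $u$ of $x$, let $F(u)\subseteq R$, and call $u$ {\em weak} if $|K(u)\setminus F(u)|\le2$.

Assume $1\le h\le k$, and every weak vertex is small and has no neighbour among $a_0,a_{h+1},\ldots,a_k$. Then there is a colour $\beta$ such that, for every colour $c$, the framed graph $H-x$ has a $K$-colouring $f$ with
\begin{itemize}
\item $f(a_h)=\beta$,
\item $f(u)\ne c$ for every weak vertex $u$, and
\item $f(u)\notin F(u)$ for every other neighbour $u$ of $x$.
\end{itemize}
\end{claim}

\noindent{\bf Proof of Claim \ref{sweep}.}
We use induction on the degree of $x$. If $x$ is isolated, apply the theorem to $H-x$. Otherwise let $xu$ be the last edge at $x$.

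Suppose $u$ is not weak. Delete the edge $xu$, and put $u$ on the frame between $x$ and $a_1$ with the list $K(u)\setminus F(u)$. By Observation \ref{obs} no trap is created, and the claim follows by induction, with the same vertex $a_h$.

Suppose $u$ is weak. Let $a_j$ be its last neighbour among $a_1,\ldots,a_k$, and cut $H$ along $xua_j$. If there is no such neighbour, let $j=1$, and replace the edge $ua_j$ by a curve running beside $ux$ and then beside the circle. In either case $j\le h$. Let $H_1$ be the part containing $a_0$, and $H_2$ the other part. The only edge of $H_2$ at $x$ is $xu$.

Let $W$ be the set of neighbours of $u$ in $H_1$ other than $x$ and $a_j$. These vertices are inner, and they are not weak, as $u$ is small. Delete $u$ from $H_1$, put $W$ on the frame in its place, and delete the edges between $x$ and $W$. Give each $w\in W$ the list $K(w)\setminus(K(u)\cup R)$. Since $K(u)$ meets $R$, this list has at least four colours by (\ref{sep}). So no trap is created, and the claim holds for the resulting graph, with some colour $\beta$ at $a_h$.

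Given $c$, take the corresponding colouring $f$ of this graph. Frame $H_2$ by $(x,a_1,\ldots,a_j)$, with $u$ as an inner vertex, and give the roots the colours $c$ and $f(a_j)$. A trap can occur in $H_2$ only if $j=k$, and then it satisfies (B). As $a_0\notin V(H_2)$, the theorem gives a colouring of $H_2$. Since $f$ uses no colour of $K(u)$ on $W$, the two colourings together give the required colouring of $H-x$. This proves Claim \ref{sweep}.

\begin{claim}\label{short}
Let $H$ be a graph with at most $n$ vertices, framed by $(p,x,q)$ or by $(p,x,z,q)$. Assume the inner vertices have lists $K(\cdot)$ of size at least $3$, which satisfy {\rm(\ref{sep})} on the edges between inner vertices. Let $f$ assign colours to the frame vertices so that
\begin{enumerate}
\item[{\rm(i)}] no common inner neighbour of $p,x,q$ has the list $\{f(p),f(x),f(q)\}$;
\item[{\rm(ii)}] if $z$ is present, then each inner neighbour of $z$ is not small and has at least three colours outside $\{f(x),f(z)\}$.
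\end{enumerate}
Then the inner vertices can be coloured from their lists so that every edge with an inner end is properly coloured.
\end{claim}

\noindent{\bf Proof of Claim \ref{short}.}
Delete the edges between frame vertices, and each edge from a frame vertex $v$ to an inner vertex whose list does not contain $f(v)$.

Suppose $p$ and $x$ have a small common neighbour, and let $s$ be the last one in the order at $x$. By (i) and (ii), we can choose $f(s)\in K(s)$ distinct from the colours of all frame neighbours of $s$. The path $psx$ cuts off a part of $H$ not containing $q$. Frame this part by $(s,x,p)$ and delete $sx$. No small vertex is adjacent to $s$. So Claim \ref{sweep}, with $F(u)=R=\{f(x)\}$ and $c=f(x)$, colours its inner vertices. We now work in the other part. If $s$ does not exist, we work in $H$, and omit $s$ and $f(s)$ below.

If $z$ is present, delete it and put its inner neighbours on the frame in its place. From the list of each such vertex $w$, delete the colours of its neighbours among $s,x,z$, and delete the corresponding edges. If $w$ was adjacent to $s$, then it keeps at least four colours, because $f(s),f(x)\in K(s)$. Otherwise it loses at most two colours, and keeps at least three by (ii). Thus there is no trap.

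Delete the edges from $s$ to $p$ and $q$, and contract $sx$ into $x$, discarding parallel edges. Let $R=\{f(s),f(x)\}$, and let $F(u)$ consist of the colours of the former neighbours of $u$ in $\{s,x\}$. A former neighbour of $s$ is not weak. So a weak vertex is small and was adjacent to $x$, and by the choice of $s$ it is not adjacent to $p$. Now Claim \ref{sweep}, with $a_0=p$, $a_h=q$ and $c=f(x)$, completes the colouring. This proves Claim \ref{short}.

\medskip

We return to $(G,B)$. Let $L(b_0)=\{\rho\}$ and $L(b_{m+1})=\{\rho'\}$. We may delete the edge between the roots and every edge whose ends have disjoint lists. Edges between consecutive frame vertices are redrawn next to the circle.

Suppose $m=0$. If there is no inner vertex, there is nothing to prove. Otherwise, as the roots are not adjacent, the region of the disc next to an arc between the roots is incident with an inner vertex. We put this vertex on the frame, which creates no trap. So assume $m\ge1$, and let $x=b_1$.

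\Case{1} $m=1$.

By planarity, at most one small vertex $s$ is adjacent to all of $b_0,x,b_2$. If $s$ exists, then $xs$ is not a trap, as it satisfies neither (A) nor (B). So we can colour $x$ from $L(x)\setminus L(s)$, and this colour differs from $\rho,\rho'\in L(s)$. If $s$ does not exist, colour $x$ from $L(x)\setminus\{\rho,\rho'\}$. Then apply Claim \ref{short}.

\Case{2} $x$ is adjacent to $b_j$ for some $j\ge3$.

The edge $xb_j$ cuts $G$ into two smaller graphs, with frames $(b_0,x,b_j,\ldots,b_{m+1})$ and $(x,b_2,\ldots,b_j)$. In each of them, every trap still satisfies (A) or (B). By induction we colour the first, and extend the colouring to the second.

\medskip

From now on, $m\ge2$ and $x$ has no frame neighbour other than $b_0$ and $b_2$.

\Case{3} $b_0$ and $x$ have a light common neighbour $s$, and the region bounded by $b_0sx$ and the arc between $b_0$ and $x$ has a vertex in its interior.

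Delete the vertices in the interior of this region and colour the rest by induction. As $s$ has no small neighbour, Claim \ref{short} with the frame $(b_0,x,s)$ extends the colouring to the deleted vertices.

\medskip

Thus we may assume that $b_0$ and $x$ have at most one light common neighbour. If it exists, we denote it by $s_0$. Note that $\rho\in L(s_0)$, that the region cut off by $b_0s_0x$ is empty, and that $xs_0$ is not a trap.

\Case{4} $s_0$ exists, $|L(x)|\ge4$, and $s_0$ is adjacent to some $b_j$ with $j\ge2$, where $j\le m$ or $s_0$ is small.

Cut $G$ along $b_0s_0b_j$. The part not containing $x$ has the frame $(b_0,s_0,b_j,\ldots,b_{m+1})$. Its lists are valid by Observation \ref{obs}, and we colour it by induction.

Delete $b_0$ from the other part, frame it by $(s_0,x,b_2,\ldots,b_j)$, and give $x$ the list $L(x)\setminus\{\rho\}$. If $s_0$ is small, then it has no light neighbour. So every trap at $x$ satisfies (A), and every other trap still satisfies (B). Otherwise $j\le m$, so all traps are at $x$. In this case we reverse the frame. As $s_0$ has no small neighbour, all traps then satisfy (B). In both cases the colouring extends by induction.

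\Case{5} None of the above holds.

We shall choose a set $R$ of two colours from $L(x)\setminus\{\rho\}$. An inner neighbour $u$ of $x$ is {\em bad} if $|L(u)\setminus R|\le2$. So a bad vertex is light and its list meets $R$. If it is not small, its list contains $R$. We require the following.
\begin{quote}
$(\ast)$ If $s_0$ exists and is bad, then $R\subseteq L(s_0)$ and $s_0$ has no neighbour among $b_2,\ldots,b_m$. If moreover $s_0$ is adjacent to $b_{m+1}$, then $|L(s_0)|=4$ and $\rho'\notin R$.
\end{quote}
If $s_0$ does not exist, then $R$ is arbitrary. Assume it exists. If $|L(x)|=3$, then $|L(x)\setminus L(s_0)|\ge 5-|L(s_0)|$, because $xs_0$ is not a trap. We put $5-|L(s_0)|$ of these colours in $R$, and then $s_0$ is not bad. If $|L(x)|\ge4$ and $|L(s_0)|=4$, choose $R$ to avoid $\rho'$. If $|L(x)|\ge4$ and $s_0$ is small, choose $R$ to be either contained in $L(s_0)$ or disjoint from it, which is possible as $|L(x)\setminus\{\rho\}|\ge3$. Since Case 4 does not apply, $(\ast)$ holds.

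We first describe how Claim \ref{sweep} will be used. Let $G'$ be a subgraph of $G$ with a frame
$$(b_0,x,w_1,\ldots,w_r,b_j,\ldots,b_{m+1}),\qquad r\ge0,\quad j\ge2,$$
where the $w_i$ and the inner vertices of $G'$ are inner vertices of $G$, and no $w_i$ is bad. Let $T$ be the set of bad vertices of $G'$ whose lists contain $R$. Let $K$ agree with $L$, except that the lists of the $w_i$ are reduced as allowed in Observation \ref{obs}(ii).

\begin{claim}\label{reserve}
Assume $K(w_i)\cap R=\emptyset$ whenever $w_i$ has a neighbour in $T\cup\{x\}$, and no bad vertex of $G'$ other than $s_0$ has a neighbour among $b_j,\ldots,b_{m+1}$. Assume also that $G'$ contains the edges from $x$ to its bad vertices. Then there is a colour $\beta$ such that, for each $c\in R$, the framed graph $G'-xb_2$ has a $K$-colouring in which $b_j$ has colour $\beta$, $x$ has colour $c$, and all vertices of $T$ have the other colour of $R$.
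\end{claim}

\noindent{\bf Proof of Claim \ref{reserve}.}
By Observation \ref{obs}(i), $T$ is independent. By $(\ast)$ and the assumptions, every edge from $T\cup\{x\}$ to a frame vertex other than $x$, apart from $xb_2$, ends at a vertex whose list is disjoint from $R$. Delete these edges and $xb_2$, and contract $T\cup\{x\}$ into $x$, discarding parallel edges. Let $F(u)=R$ for every neighbour $u$ of the new vertex.

By (\ref{sep}), a neighbour of a vertex of $T$ is not weak. So the weak vertices are the bad vertices outside $T$. They are small and distinct from $s_0$, and hence not adjacent to $b_0$. The only traps left are at $b_m$ and satisfy (B). So Claim \ref{sweep} applies with $a_h=b_j$. This proves Claim \ref{reserve}.

\medskip

If no bad vertex other than $s_0$ has a neighbour among $b_2,\ldots,b_{m+1}$, apply Claim \ref{reserve} with $G'=G$, $r=0$ and $j=2$. Any $c\in R\setminus\{\beta\}$ gives an $L$-colouring of $(G,B)$.

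Otherwise let $z\ne s_0$ be the first bad vertex, in the order at $x$, that has such a neighbour, and let $b_j$ be its last frame neighbour. Note that $z$ is not adjacent to $b_0$. The path $xzb_j$ cuts $G$ into a part $G_1$ containing $b_0$ and a part $G_2$. The edge $xb_2$, if present, lies in $G_2$. Let $W$ be the set of neighbours of $z$ in $G_1$ other than $x$ and $b_j$, ordered around $z$ from $x$ to $b_j$. The vertices of $W$ are inner, and by Observation \ref{obs}(i) none of them is bad.

\Case{5(i)} $z$ is small.

Let $G'=G_1-z$, with $W$ on the frame, and let $K(w)=L(w)\setminus(L(z)\cup R)$ for $w\in W$. These lists have at least four colours. Colour $G'$ by Claim \ref{reserve}, with $c\in R\setminus\{\beta\}$. Frame $G_2$ by $(x,b_2,\ldots,b_j)$, with $z$ as an inner vertex. Every trap of $G_2$ satisfies (B), so the colouring extends to $G_2$ by induction. No vertex of $W$ has a colour from $L(z)$, and hence we obtain an $L$-colouring of $(G,B)$.

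\medskip

In the remaining cases $|L(z)|=4$ and $R\subseteq L(z)$. We shall use the following fact.
\begin{quote}
$(\ast\ast)$ For each $\tau\in L(z)\setminus R$ and each $\beta\in L(b_j)\setminus\{\tau\}$, the graph $G_2$ has a proper $L$-colouring in which $z$ has colour $\tau$, $b_j$ has colour $\beta$, and $x$ has a colour from $R$.
\end{quote}
To see this, frame $G_2$ by $(z,x,b_2,\ldots,b_j)$, colour the roots with $\tau$ and $\beta$, and give $x$ the list $R\cup\{\tau\}$. If $xu$ is a trap, then $u$ is light and $|L(u)\cap L(z)|\ge2$. So $u$ is not adjacent to $z$, and (A) holds. Every other trap satisfies (B). Hence $(\ast\ast)$ follows by induction.

\Case{5(ii)} $|L(z)|=4$ and $j=m+1$.

Colour $G_2$ by $(\ast\ast)$, with $\tau\ne\rho'$ and $\beta=\rho'$. We apply Claim \ref{short} to $G_1$ with the frame $(b_0,x,z,b_{m+1})$. A small common neighbour of $b_0,x,b_{m+1}$ must be $s_0$. By $(\ast)$ it is not bad, so its list does not contain the colour of $x$. This gives condition (i). Condition (ii) follows from (\ref{sep}), since the colours of $x$ and $z$ both belong to $L(z)$. So the colouring extends to $(G,B)$.

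\Case{5(iii)} $|L(z)|=4$ and $j\le m$.

Let $X$ consist of $x$ and the bad vertices of $G_1-z$ whose lists contain $R$. By Observation \ref{obs}(i), $z$ has no neighbour in $X\setminus\{x\}$. If some vertex of $W$ has a neighbour in $X$, let $w$ be the last such vertex, and let $z'\in X$ be a neighbour of $w$. Let $C$ be the cycle $zxz'wz$, or the triangle $zxwz$ if $z'=x$. The vertices of $W$ before $w$ lie in the interior of $C$. If there is no such vertex, omit $w$ and $C$ below.

Write $L(z)=R\cup\{\tau,\tau'\}$, choosing the names so that $\tau\notin L(w)$ if this is possible.

We need one more colouring of $G_2$. Add a new vertex $v$ adjacent to $x$ and $z$, drawn on the side of $G_1$. Use the reversed frame
$$(b_j,b_{j-1},\ldots,b_2,x,v),$$
with $z$ as an inner vertex. Colour $b_j$ with $\tau$ and $v$ with $\tau'$, and give $x$ the list $R\cup\{\tau'\}$. As $j\le m$, all traps are at $x$. They satisfy (B), because $v$ has no small neighbour. This graph has fewer than $n$ vertices, since it contains neither $b_0$ nor $b_{m+1}$. By induction we obtain a proper colouring $g$ of $G_2$ with
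$$g(b_j)=\tau\qquad\text{and}\qquad\{g(x),g(z)\}=R,$$
in which every vertex other than $b_j$ has a colour from its list.

Let $G'$ be obtained from $G_1$ by deleting $z$ and the vertices in the interior of $C$, and put the remaining vertices of $W$ on the frame. For these vertices $u$, let
$$
K(u)=\begin{cases}
L(u)\setminus(R\cup\{\tau\}), &\text{if } u=w,\\
L(u)\setminus\{\tau,g(z)\}, &\text{otherwise}.
\end{cases}
$$
Only colours of $L(z)$ are deleted, so each list keeps at least three colours. Only $w$ can lose three colours. If it does, then $\tau'\in L(w)$ by the choice of $\tau$, and $w$ keeps at least four. Hence Claim \ref{reserve} applies. Let $\beta$ be the colour it provides.

If $\beta=\tau$, colour $G_2$ by $g$. Otherwise colour $G_2$ by $(\ast\ast)$. In both cases $x$ receives some $c\in R$, and $z$ receives $\tau$ or $g(z)$. Together with the colouring of $G'$ given by Claim \ref{reserve} for this $c$, we obtain an $L$-colouring of all vertices not in the interior of $C$.

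Finally, apply Claim \ref{short} to the interior of $C$, with the frame $(z,x,z',w)$ or $(z,x,w)$. Condition (i) holds because $z$ has no small neighbour. Condition (ii) holds because, if $z'\ne x$, then $z'$ is light and its list contains the colours of both $x$ and $z'$. This gives an $L$-colouring of $(G,B)$, and Theorem \ref{tech} is proved.
\end{proof}

To deduce Theorem \ref{main}, draw $G$ in the interior of a disc, and add two isolated vertices on the circle as roots.

\medskip

\begin{proof}[Proof of Theorem \ref{lower}]
Consider a facial triangle together with a proper colouring of it from its lists. To {\em block} this colouring means to add vertices with lists of size at least $3$ inside the triangle, so that the colouring does not extend and the lists on each new edge have a union of size at least $6$. In each use of the two constructions below, $d_1,d_2,\ldots$ are colours that have not been used before.

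First, the colouring $(c_1,c_2,c_3)$ of a triangle $v_1v_2v_3$ can be blocked if
\begin{equation}\label{block}
|L(v_j)\cup\{c_k\}|\ge5\qquad\text{for all } j\ne k.
\end{equation}
Add a vertex $v$ adjacent to $v_1,v_2,v_3$, with the list $\{c_1,c_2,c_3,d_1,d_2,d_3\}$. For each $i$, writing $\{i,j,k\}=\{1,2,3\}$, add a vertex $s_i$ adjacent to $v,v_j,v_k$, with the list $\{c_j,c_k,d_i\}$. By (\ref{block}), all the new unions have size at least $6$. In an extension, $v$ has some colour $d_i$, and then no colour is left for $s_i$.

Second, any colouring $(c_1,c_2,c_3)$ of a triangle $v_1v_2v_3$ with $|L(v_1)|,|L(v_2)|\ge5$ and $|L(v_3)|=4$ can be blocked. Add a vertex $w$ adjacent to $v_1,v_2,v_3$, and then a vertex $w'$ adjacent to $v_2,v_3,w$, with
$$L(w)=\{c_1,c_2,c_3,d_1,d_2\},\qquad L(w')=\{c_2,c_3,d_2,d_3,d_4\}.$$
Each of these vertices brings two new colours, so the new unions have size at least $6$. An extension must colour $v_1v_2w$ with $(c_1,c_2,d_1)$, or $v_2ww'$ with $(c_2,d_2,d_3)$, or $v_3ww'$ with $(c_3,d_2,d_4)$. These are three distinct faces. As $d_2,d_4\notin L(v_3)$, all three colourings satisfy (\ref{block}), and we block them.

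Now take two vertices $p$ and $q$ with disjoint lists of size $6$ that avoid the colours $1,2,3,4$. For each pair $(\alpha,\beta)\in L(p)\times L(q)$, add a path $yxy'$, join its three vertices to both $p$ and $q$, and let
$$L(y)=\{\alpha,\beta,1,2\},\quad L(x)=\{\alpha,\beta,1,2,3,4\},\quad L(y')=\{\alpha,\beta,3,4\}.$$
Draw the paths along a line, with $p$ above it and $q$ below it. Every edge has an end with six colours. For each path, use the second construction to block
\begin{center}
$(\alpha,1,2)$ on $pxy$, \ $(\beta,2,1)$ on $qxy$, \ $(\alpha,3,4)$ on $pxy'$, \ $(\beta,4,3)$ on $qxy'$.
\end{center}
The result is a planar graph with a $(3,6)$-list assignment $L$. Suppose it has an $L$-colouring, and consider the path that corresponds to the colours of $p$ and $q$. Its middle vertex has colour $1$, $2$, $3$ or $4$, and this forces the first, second, third or fourth blocked colouring, respectively. This is a contradiction.
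\end{proof}

\section{Some Remarks and Questions}

Theorem \ref{main} has a consequence that involves only the sizes of the lists. A planar graph with lists of size at least $3$ is colourable if every neighbour of a vertex with three colours has at least eight, and every neighbour of a vertex with four colours has at least seven.

Corollary \ref{cor} reduces Question \ref{q} to the following two questions.

\begin{question}
Is every planar graph $(3,7)$-choosable?
\end{question}

Our proof does not give this. If the constant $5$ in (\ref{sep}) is replaced by $4$, then the neighbours of a weak vertex in Claim \ref{sweep} may keep only three colours, and traps may appear anywhere on the frame.

\begin{question}
Is every planar graph $(4,6)$-choosable?
\end{question}

A positive answer would extend the theorem of Zhu \cite{Zhu} to lists of unequal sizes.

\end{document}
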